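\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{A short proof of Borg's cross-intersection theorem for
hereditary families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of sets is \emph{hereditary} if it is closed under taking
subsets, and families $\mathcal{A}_1, \dots, \mathcal{A}_k$ are
\emph{cross-intersecting} if no set in one of them is disjoint from
a set in another. Let $\mathcal{H}$ be a hereditary family of
subsets of $\{1, \dots, n\}$ that is compressed with respect to an
element $x$, and let $k \geq n+1$. Borg proved that the sum and the
product of the sizes of $k$ cross-intersecting sub-families of
$\mathcal{H}$ are largest when each sub-family consists of all the
sets in $\mathcal{H}$ that contain $x$, and he determined the cases
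of equality. We give a short self-contained proof of the whole
theorem. It consists of a parity argument and a union bound, and it
uses neither induction nor compression operations. The union bound
also shows that Borg's conjecture for $k \geq n+1$ sub-families of
an arbitrary hereditary family follows from Chv\'{a}tal's
conjecture, which was recently proved by Chang, Liu and Liu.
\end{abstract}

\section{Definitions and notation}

All sets and families are finite. For a positive integer $n$, we
write $[n] = \{1, \dots, n\}$. The subsets of $[n]$ form the family
$2^{[n]}$, and those of size $r$ form the family $\binom{[n]}{r}$.
For $\mathcal{F} \subseteq 2^{[n]}$ and $y \in [n]$, the family
$\mathcal{F}\langle y \rangle = \{F \in \mathcal{F} \colon y \in
F\}$ is a \emph{star of $\mathcal{F}$}.

We call $\mathcal{F}$ \emph{intersecting} if $A \cap B \neq
\emptyset$ for all $A, B \in \mathcal{F}$, the case $A = B$
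included. Thus every star is intersecting. We call $\mathcal{A}_1,
\dots, \mathcal{A}_k$ \emph{cross-intersecting} if $A \cap B \neq
\emptyset$ whenever $A \in \mathcal{A}_i$, $B \in \mathcal{A}_j$
and $i \neq j$. These families may coincide and may be empty.

A family $\mathcal{H}$ is \emph{hereditary} if $A \subseteq B \in
\mathcal{H}$ implies $A \in \mathcal{H}$. As in \cite{Borg},
$\mathcal{H}$ is \emph{compressed with respect to $x$} if $x$ lies
in some set in $\mathcal{H}$ and
\[ H \in \mathcal{H}, \quad x \notin H, \quad y \in H \quad
\Rightarrow \quad (H \setminus \{y\}) \cup \{x\} \in \mathcal{H}. \]

\section{Intersecting sub-families}

Chv\'{a}tal \cite{Chv} conjectured the following statement in the
1970s. It was proved in 2026 by Chang, Liu and Liu, by means of a
correlation inequality.

\begin{theorem}[\cite{CLL}] \label{Chvatal}
Every hereditary family $\mathcal{H} \subseteq 2^{[n]}$ has a star
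among its largest intersecting sub-families.
\end{theorem}
Building on their ideas, Ellis, Filmus and Friedgut \cite{EFF} gave
a short proof that uses the Fourier transform on $2^{[n]}$ and
eigenvalue multiplicities. The special case that concerns us is
much older and is due to Snevily.

\begin{theorem}[\cite{Sn}] \label{Snevily}
Let $\mathcal{H}$ be hereditary and compressed with respect to $x$.
Then $|\mathcal{I}| \leq |\mathcal{H}\langle x \rangle|$ for every
intersecting family $\mathcal{I} \subseteq \mathcal{H}$.
\end{theorem}
Snevily's argument relies on Berge's theorem \cite{Berge} on pairing
off the members of a hereditary family, and Borg \cite{BorgChv}
later proved a generalisation in a different way. We prove
Theorem~\ref{Snevily} directly from the definitions in
Section~\ref{Parity}.

\section{Cross-intersecting sub-families}

Our purpose is to give a simple proof of the main result of
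\cite{Borg}.

\begin{theorem}[{\cite[Theorem 3.10]{Borg}}] \label{main}
Suppose that $\mathcal{H} \subseteq 2^{[n]}$ is hereditary and
compressed with respect to $x \in [n]$, and write $\mathcal{S} =
\mathcal{H}\langle x \rangle$. If $k \geq n+1$ and $\mathcal{A}_1,
\dots, \mathcal{A}_k \subseteq \mathcal{H}$ are cross-intersecting,
then
\[ \sum_{i=1}^k |\mathcal{A}_i| \leq k|\mathcal{S}| \quad
\mbox{and} \quad \prod_{i=1}^k |\mathcal{A}_i| \leq
|\mathcal{S}|^k, \]
with equality in both when every $\mathcal{A}_i$ is $\mathcal{S}$.
Equality holds for the sum if and only if one of the following
holds:
\begin{itemize}
\item[(i)] $\mathcal{A}_1, \dots, \mathcal{A}_k$ are all equal to
the same largest intersecting sub-family of $\mathcal{H}$;
\item[(ii)] $k = n+1$, $\mathcal{H} = \{\emptyset\} \cup
\binom{[n]}{1}$, one of $\mathcal{A}_1, \dots, \mathcal{A}_k$ is
$\mathcal{H}$, and the others are empty.
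\end{itemize}
Equality holds for the product if and only if (i) holds.
\end{theorem}

The only earlier proof that we know of is Borg's. He splits a family
$\mathcal{A} \subseteq \mathcal{H}$ into the part $\mathcal{A}^*$,
whose sets intersect all the sets in $\mathcal{A}$, and the
remainder $\mathcal{A}'$. He shows that compressions do not decrease
$|\mathcal{A}^*|$, and then proves $|\mathcal{A}^*| +
\frac{1}{n+1}|\mathcal{A}'| \leq |\mathcal{S}|$ by an induction on
$n$ in which certain sets have to be moved from one of the two
smaller families to the other. The equality cases require a further
analysis.

Taking $\mathcal{A}_1 = \dots = \mathcal{A}_k$ in Theorem~\ref{main}
gives Theorem~\ref{Snevily}, as is noted in \cite{Borg}. Our main
observation is that the reverse implication is also easy:
\emph{$\mathcal{A}^*$ remains intersecting when a whole star of
$\mathcal{A}'$ is added to it, and $n$ stars cover all the non-empty
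sets in $\mathcal{A}'$}. We carry this out in Section~\ref{Proof},
where the equality cases are read off from the same count.
Sections~\ref{Parity} and~\ref{Proof} together prove
Theorem~\ref{main} from nothing more than elementary linear algebra
and the inequality of arithmetic and geometric means.

The observation needs no assumption on $\mathcal{H}$, so it also
settles \cite[Conjecture 3.1]{Borg}, in the following form. We use
Theorem~\ref{Chvatal} only for this corollary.

\begin{cor} \label{general}
The conclusions of Theorem~\ref{main} hold for every hereditary
family $\mathcal{H} \subseteq 2^{[n]}$ that has a non-empty member,
with $\mathcal{S}$ a largest star of $\mathcal{H}$.
\end{cor}

\section{A parity argument for compressed families} \label{Parity}

The idea is that if $A$ and $B$ are members of $\mathcal{I}$ that do
not contain $x$, then adding $x$ to any subset of $A \setminus B$
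gives a member of $\mathcal{H}\langle x \rangle$ that is missing
from $\mathcal{I}$. That there are enough such sets is a weak form
of the theorem of Marica and Sch\"{o}nheim \cite{MS} that $m$ sets
have at least $m$ differences. We prove what we need by the standard
triangular criterion for linear independence, with a parity count of
the kind used for disjointness matrices (see
\cite[Chapter 14]{Jukna}). The independence of inclusion vectors
similar to the $u_i$ below is also one of the ingredients of
\cite{CLL, EFF}.

\medskip\noindent
\textbf{Proof of Theorem~\ref{Snevily}.} Let $P_1, \dots, P_m$ be
the sets in $\mathcal{I}$ that do not contain $x$, listed so that
$|P_1| \leq \dots \leq |P_m|$, and let $\mathcal{Q} =
\mathcal{H}\langle x \rangle \setminus \mathcal{I}$. Since
$|\mathcal{I}| = m + |\mathcal{H}\langle x \rangle| -
|\mathcal{Q}|$, we have to show that $m \leq |\mathcal{Q}|$.

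For all $i, j \in [m]$,
\begin{equation} \label{key}
\{Q \in \mathcal{Q} \colon Q \subseteq P_i \cup \{x\}, \ Q \cap P_j
= \emptyset\} = \{D \cup \{x\} \colon D \subseteq P_i \setminus
P_j\}.
\end{equation}
The left side is contained in the right because every set in
$\mathcal{Q}$ contains $x$. Conversely, let $D \subseteq P_i
\setminus P_j$, and choose $y \in P_i \cap P_j$. Then $D \cup \{x\}$
is a subset of $(P_i \setminus \{y\}) \cup \{x\} \in \mathcal{H}$,
so it is in $\mathcal{H}\langle x \rangle$. It is disjoint from
$P_j$, so it is not in $\mathcal{I}$. This proves (\ref{key}).

Let $u_i, v_j \in \mathbb{F}_2^{\mathcal{Q}}$ be the indicator
vectors of $\{Q \in \mathcal{Q} \colon Q \subseteq P_i \cup \{x\}\}$
and $\{Q \in \mathcal{Q} \colon Q \cap P_j = \emptyset\}$,
respectively. By (\ref{key}), and since $P_i \not\subseteq P_j$ for
$i > j$, in $\mathbb{F}_2$ we have
\[ u_i \cdot v_j = 2^{|P_i \setminus P_j|} =
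\begin{cases} 1 & \text{if $i = j$,} \\
0 & \text{if $i > j$.} \end{cases} \]
Hence, if $J \subseteq [m]$ is non-empty and $j$ is its least
element, then $\left(\sum_{i \in J} u_i\right) \cdot v_j = 1$. So
$u_1, \dots, u_m$ are linearly independent, and $m \leq
|\mathcal{Q}|$.~\hfill$\Box$

\section{Proof of Theorem~\ref{main}} \label{Proof}

The families $\mathcal{L}$ and $\mathcal{R}$ below are a variant of
Borg's $\mathcal{A}^*$ and $\mathcal{A}'$ \cite{BorgHilton, Borg},
and we pass from the sum to the product as he does. The closest
earlier form of our count that we know of is
\cite[Proposition 3.1]{BorgMax}. There a single set is added to
$\mathcal{A}^*$ rather than a star, which gives the bounds for $k
\geq |\mathcal{H}|$.

\medskip\noindent
\textbf{Proof of Theorem~\ref{main}.} Let $s = |\mathcal{S}|$, so $s
\geq 1$. By Theorem~\ref{Snevily}, the largest intersecting
sub-families of $\mathcal{H}$ have size $s$, and $\mathcal{S}$ is
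one of them. Thus (i) gives equality in both bounds. In (ii) we have
$s = 1$, and the sum is $n+1 = ks$. It remains to prove the bounds
and the necessity of the conditions. We begin with the sum.

\medskip
\textit{Case 1: $\emptyset$ belongs to none of $\mathcal{A}_1,
\dots, \mathcal{A}_k$.} Let $\mathcal{L}$ consist of the sets that
belong to $\mathcal{A}_i$ for at least two indices $i$, and let
$\mathcal{R}$ consist of those that do so for exactly one. A set in
$\mathcal{L}$ intersects every set in any given $\mathcal{A}_j$,
because it belongs to some $\mathcal{A}_i$ with $i \neq j$.
Therefore, for each $y \in [n]$, the family $\mathcal{L} \cup
\mathcal{R}\langle y \rangle$ is intersecting, and hence $0 \leq
|\mathcal{R}\langle y \rangle| \leq s - |\mathcal{L}|$. These $n$
stars cover $\mathcal{R}$, so $|\mathcal{R}| \leq n(s -
|\mathcal{L}|)$ and
\[ \sum_{i=1}^k |\mathcal{A}_i| \leq k|\mathcal{L}| + |\mathcal{R}|
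\leq ks - (k-n)(s - |\mathcal{L}|) \leq ks. \]
If the sum is $ks$, then $|\mathcal{L}| = s$ (as $k > n$), and hence
$\mathcal{R} = \emptyset$. Each $\mathcal{A}_i$ is then contained in
$\mathcal{L}$, and must equal $\mathcal{L}$ because the sizes add up
to $ks$. So (i) holds.

\medskip
\textit{Case 2: $\emptyset \in \mathcal{A}_j$ for some $j$.} No set
intersects $\emptyset$, so the other $k-1$ families are empty. Since
stars are intersecting,
\[ \sum_{i=1}^k |\mathcal{A}_i| = |\mathcal{A}_j| \leq |\mathcal{H}|
\leq 1 + \sum_{y=1}^n |\mathcal{H}\langle y \rangle| \leq 1 + ns
\leq ks. \]
If the sum is $ks$, then $\mathcal{A}_j = \mathcal{H}$, no set in
$\mathcal{H}$ has more than one element, and $(k-n)s = 1$. So $s =
1$ and $|\mathcal{H}| = k = n+1$, and (ii) holds.

\medskip
Finally, the inequality of arithmetic and geometric means gives
\[ \prod_{i=1}^k |\mathcal{A}_i| \leq \left( \frac{1}{k}
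\sum_{i=1}^k |\mathcal{A}_i| \right)^k \leq s^k. \]
If the product is $s^k$, then the sum is $ks$ and no $\mathcal{A}_i$
is empty. This rules out (ii), so (i) holds.~\hfill$\Box$

\medskip\noindent
\textbf{Proof of Corollary~\ref{general}.} The preceding proof uses
only the fact that $\mathcal{S}$ is a non-empty largest intersecting
sub-family of $\mathcal{H} \subseteq 2^{[n]}$. For a largest star of
a hereditary family with a non-empty member, this fact is given by
Theorem~\ref{Chvatal}.~\hfill$\Box$

\end{document}
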